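# Graviton scattering amplitudes of any multiplicity in the deformations of GR

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain all the tree-level graviton amplitudes of the chiral deformations of General Relativity, for any number of gravitons, any helicities and to all orders in the couplings. The Lagrangian splits into Nahm's system for three vector fields and a remainder at least quadratic in the connection. An explicit change of variables makes the first part free. An amplitude with $p$ positive helicity gravitons is then a sum over trees with at most $p-1$ vertices, however many negative helicity gravitons are present. Every vertex is given, without recursion, in terms of determinants. We also work out three infinite families of amplitudes, two of them in the all-plus sector. At four points we recover the parity-violating amplitudes found by Delfino.

## 1 Introduction

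The Feynman rules of General Relativity (GR) are a poor guide to its S-matrix. The number of diagrams grows factorially, while the answers fit into the determinant of Hodges [2] and the twistor integral of Cachazo and Skinner [3]. These formulas, however, are special to Einstein's theory.

In gauge theory there is a more flexible method. Expanding around the self-dual sector gives the MHV rules [4], in which the number of vertices depends only on the number of gluons of one helicity. The rules follow from a canonical transformation that removes the self-dual cubic vertex [5], and they extend to higher-dimensional operators [6].

In gravity this programme has met with difficulties. The rules proposed in [7] fail at twelve points [8]. The light-cone transformation was carried out to low orders in [9]. Chiral and twistor actions organise the expansion and give the MHV amplitudes [10], but the derivation of general rules from them was left open.

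This paper is concerned with the "deformations of GR" [11], described by

$$
S=\int B^i\wedge F^i-\frac12\Big(\psi^{ij}+\frac13U(\psi)\,\delta^{ij}\Big)B^i\wedge B^j. \tag{1.1}
$$

Here $F^i=dA^i+\frac12\epsilon^{ijk}A^j\wedge A^k$, the matrix $\psi$ is symmetric and tracefree, and $U$ is any invariant function. A constant $U$ gives GR. When $U(0)\neq0$, eliminating $B$ and $\psi$ gives the pure connection action $\int f(F\wedge F)$.

Delfino [1] computed the four-graviton amplitudes of these theories, and the sequel [12] obtained all-multiplicity currents of GR. Krasnov [13] argued that BCFW recursion reduces the amplitudes with a negative helicity graviton to lower ones, with the all-plus amplitudes as input. The gauge theory analogue is treated in [14].

More is known at first order in the $({\rm Weyl})^3$ coupling. There are MHV-like formulas [15], a scattering equation formula that also includes dilaton exchange [16], and recursive results up to eight points [17]. We know of no formula for the general amplitude of (1.1).

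We have three aims:

- To derive such a formula, equation (4.3), valid for every $U$, every helicity configuration and every $n\geq4$. It has at most $p-1$ vertices, where $p$ is the number of positive helicity gravitons.
- To obtain compact expressions for three infinite families of amplitudes, equations (5.3), (5.4) and (5.5). The last is non-linear in the couplings.
- To recover the amplitudes of [1], with their numerical coefficients.

Several ingredients are borrowed. The description of self-dual gravity by vector fields is due to Ashtekar, Jacobson and Smolin and to Mason and Newman [18]. The idea of making the self-dual sector free is that of [5]. The dressing of plane waves by a rational function of a spectral parameter goes back to Rosly and Selivanov [19], and its expansion in trees appears in [20].

The new step is to use this dressing to parametrise *arbitrary off-shell* fields, in a gauge where it diagonalises the self-dual action exactly.

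In section 2 we rewrite the action in terms of vector fields. Section 3 fixes the gauge and carries out the mode expansion, and section 4 states the resulting Feynman rules. The explicit amplitudes are computed in section 5. Two short computations are left to the appendices.

## 2 The general theory

In this section we specify the couplings, define the amplitudes and put the Lagrangian in a suitable form.

### 2.1 The couplings

We work directly in flat space, so $U(0)=0$. A term ${\rm Tr}\,\psi^2$ can be removed by a field redefinition (Appendix A). We therefore take

$$
U=\sum_{k\geq3}U_k=c_3\,{\rm Tr}\,\psi^3+c_4\,({\rm Tr}\,\psi^2)^2+\dots, \tag{2.1}
$$

with $U_k$ homogeneous of degree $k$.

All fields and momenta are complex. The background metric is $dt^2+d\mathbf x^2$, and plane waves are written $e^{P\cdot x}$ with $P=(\omega,\mathbf P)$. All gravitons are incoming. As in [1], positive helicity is the one that carries $\psi$.

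### 2.2 Amplitudes as stationary values

Take $n\geq4$ generic null momenta with zero sum, and commuting parameters with $\varepsilon_i^2=0$. For a subset $I$ of the gravitons let $P_I=\sum_{i\in I}P_i$ and $\varepsilon_I=\prod_{i\in I}\varepsilon_i$. We expand each field as

$$
\varphi=\varphi_{\rm flat}+\sum_I\varepsilon_I\,\varphi_I\,e^{P_I\cdot x}, \tag{2.2}
$$

and call $|I|$ the degree of a term. The terms of degree one are the external waves.

Let $[L]$ be the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in the Lagrangian. Total derivatives do not contribute to it. It does not depend on the $\varphi_I$ of degree $n$ or $n-1$, because these multiply the field equations of the background and of the external waves.

The tree amplitude $\mathcal M_n$ is the stationary value of $[L]$ with respect to the remaining $\varphi_I$, those with $2\leq|I|\leq n-2$ [21]. This is a finite algebraic problem, and an invertible change of these variables does not affect its answer.

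### 2.3 The action in terms of vector fields

Write $B^i=dt\wedge b^i+E_i\lrcorner\,d^3x$, and define $Y$ by $\frac12\epsilon^{abc}F^i_{bc}=Y^{ij}E^a_j$. The Lagrangian density is

$$
F^i(\partial_t,E_i)+b^i(E_j)\big(Y^{ij}-\psi^{ij}-\tfrac13U\delta^{ij}\big).
$$

The symmetric tracefree part of $b^i(E_j)$ sets $\psi$ equal to the symmetric tracefree part of $Y$. We write the trace part of $b^i(E_j)$ as $\delta^{ij}\det E/\nu$. Its antisymmetric part adds a spatial shift vector to $\partial_t$, and we call the sum $V_t$. With $V_i=E_i/\nu$ we get

$$
L=\nu\Big(F^i(V_t,V_i)+\tfrac12\epsilon_{ijk}F^i(V_j,V_k)\Big)-\nu^2\det V\;U(\psi),\qquad
Y^{ij}=\frac{\epsilon_{jkl}F^i(V_k,V_l)}{2\nu\det V}. \tag{2.3}
$$

This is the Hamiltonian form of [11]. The background is $V_t=\partial_t$, $V_i=\partial_i$, $\nu=1$, $A=0$.

Let ${\rm div}\,V=\nu^{-1}\partial_\mu(\nu V^\mu)$. Up to a total derivative,

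$$
\nu\,dA(V,V')=\nu\big(A(V)\,{\rm div}\,V'-A(V')\,{\rm div}\,V-A([V,V'])\big).
$$

We introduce the spatial covector densities $\Pi^i_a=\nu A^i_a$, together with

$$
M_{ij}=A^i(V_j),\qquad m_i=A^i(V_t),\qquad G_i=\epsilon_{ijk}M_{jk},\qquad R_i=[V_t,V_i]+\tfrac12\epsilon_{ijk}[V_j,V_k].
$$

Then (2.3) becomes

$$
\begin{aligned}
L={}&-\Pi^i\cdot R_i-\nu\,{\rm Tr}M\;{\rm div}\,V_t+\nu\,(m_i+G_i)\,{\rm div}\,V_i\\
&+\nu\Big(m_iG_i+\tfrac12({\rm Tr}M)^2-\tfrac12{\rm Tr}(M^2)\Big)-\nu^2\det V\;U(\psi).
\end{aligned} \tag{2.4}
$$

The equations $R_i=0$ are Nahm's equations. We shall remove the divergence terms by a choice of gauge, and make the first term quadratic by a change of variables.

## 3 Gauge-fixing and the mode expansion

### 3.1 Null vectors and roots

Let $e_\pm=e_1\pm ie_2$ and $e_z=ie_3$. The null spatial directions are parametrised by

$$
\ell(\zeta)=e_-+2\zeta e_z+\zeta^2e_+,\qquad \ell(\zeta)\cdot\ell(\zeta')=2(\zeta-\zeta')^2,\qquad (e_z+e_-/\zeta)\times\ell(\zeta)=\ell(\zeta). \tag{3.1}
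$$

The subscripts $\pm,z$ denote contraction with $e_\pm,e_z$. We also set

$$
V(\zeta)=\ell^i(\zeta)V_i,\qquad\partial_K=\partial_t+\partial_z,\qquad P_K=\omega+P_z.
$$

For a momentum $P$, on or off shell, the quadratic equation $\ell(\zeta)\cdot\mathbf P=0$ has two *roots*. If $\zeta$ is one of them, $\bar\zeta$ denotes the other. To a root we associate the frequency

$$
\hat\omega=P_z+\zeta P_+=\tfrac12P_+(\zeta-\bar\zeta),\qquad\hat\omega^2=-\mathbf P^2,\qquad\mathbf P\times\ell(\zeta)=\hat\omega\,\ell(\zeta). \tag{3.2}
$$

We shall also need the constant vector fields

$$
L_1(\zeta)=\partial_-+\zeta\partial_K,\qquad L_2(\zeta)=\partial_t-\partial_z-\zeta\partial_+,\qquad L_1-\zeta L_2=\partial_{\ell(\zeta)}. \tag{3.3}
$$

At a root with $\hat\omega=\omega$, both annihilate $e^{P\cdot x}$.

We choose the frame generically. Then $P_+$, $P_K$ and $\hat\omega$ are non-zero for every proper subset $I$.

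Moreover, $P_I$ and $P_J$ have no common root unless $J$ is $I$ or its complement $I^c$. Indeed, a common root means that $\mathbf P_I\times\mathbf P_J$ is null. This holds in every frame only if $P_I,P_J$ are proportional or span a totally null plane, which generic momenta with $n\geq4$ do not allow.

### 3.2 The gauge conditions

Define $K=V_t+V_z=\partial_K+W$, where $W$ is a spatial vector field. We fix the three rotations and the four diffeomorphisms by

$$
m_i=-G_i-e_z^i\,{\rm Tr}M,\qquad V_+=\partial_+,\qquad{\rm div}\,K=0. \tag{3.4}
$$

The first condition turns the divergence terms of (2.4) into $-\nu\,{\rm Tr}M\,{\rm div}K$. We impose the last condition with a multiplier $\pi$, and absorb ${\rm Tr}M$ into it. Thus

$$
L=-\Pi^i\cdot R_i-\pi\,\partial_\mu(\nu K^\mu)+L_{\rm int},
$$

where

$$
\boxed{\;L_{\rm int}=\nu\Big(\tfrac12({\rm Tr}M)^2-\tfrac12{\rm Tr}(M^2)-G_iG_i-G_z\,{\rm Tr}M\Big)-\nu^2\det V\;U(\psi).\;} \tag{3.5}
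$$

We will justify substituting (3.4) into the action at the end of section 3.6.

By the last identity in (3.1),

$$
\ell^iR_i=[W,V(\zeta)]+\ell^iR^0_i,\qquad\ell^iR_i^0:=\partial_KV(\zeta)+\zeta^{-1}[V_-,V(\zeta)]. \tag{3.6}
$$

The field $W$ does not occur in $L_{\rm int}$. It is therefore a Lagrange multiplier, and it imposes

$$
\sum_i\mathcal L_{V_i}\Pi^i=\nu\,d\pi, \tag{3.7}
$$

with $d$ the spatial derivative.

The fields of degree $n-1$ are at our disposal, so we require (3.7) in that degree as well. Then $W$ drops out completely, including its external part, and

$$
L=-\Pi^i\cdot R_i^0-\pi\,\partial_K\nu+L_{\rm int}. \tag{3.8}
$$

### 3.3 The dressing map

To each subset $I$ with $1\leq|I|\leq n-2$, and each root of $P_I$, we attach a *mode* $j$. It has momentum $P_j=P_I$, root $\zeta_j$, and a spatial vector $v_j$ which includes the factor $\varepsilon_I$.

Fields are only needed modulo terms of degree $n$. With this understanding, the product of $v_j$ and $v_l$ vanishes whenever $\zeta_j=\zeta_l$, since the two subsets are then equal or complementary.

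We define a family of spatial diffeomorphisms by

$$
X_\zeta(x)=x+\sum_j\frac{v_j}{\zeta-\zeta_j}\,e^{P_j\cdot X_{\zeta_j}(x)}. \tag{3.9}
$$

The singular terms in $X_{\zeta_j}$ vanish against $v_j$ and are omitted. The iteration of (3.9) terminates, and it generates rooted trees.

To sum the trees, fix a momentum $P$, a value $\zeta$ and a set $S$ of modes. For $l,m\in S$ put

$$
w_{lm}=\frac{P_l\cdot v_m}{\zeta_l-\zeta_m},\qquad
\Phi_{lm}=-w_{lm}\ \ (l\neq m),\qquad
\Phi_{mm}=\frac{P\cdot v_m}{\zeta-\zeta_m}+\sum_{l\in S\setminus m}w_{lm}, \tag{3.10}
$$

and $\Delta(P,\zeta;S)=\det\Phi$. The matrix-tree theorem [22] says that this determinant is the sum, over trees on $S$ and one extra root vertex, of the product of the parent-to-child weights. Hence

$$
e^{P\cdot X_\zeta}=\sum_S\Delta(P,\zeta;S)\,e^{(P+P_S)\cdot x}. \tag{3.11}
$$

We abbreviate $\tau_j(S)=\Delta(P_j,\zeta_j;S\setminus j)$.

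The key property of $X_\zeta$ is a factorisation near each root $\zeta_*$. Let

$$
\xi(y)=\sum_{\zeta_j=\zeta_*}v_je^{P_j\cdot y},\qquad g_\zeta(y)=y+\frac{\xi(y)}{\zeta-\zeta_*}.
$$

Terms quadratic in $\xi$ vanish, so

$$
g_\zeta^{-1}\circ X_\zeta=X_\zeta-\frac{\xi(X_\zeta)}{\zeta-\zeta_*}.
$$

By (3.9) the residues cancel, and this map is regular at $\zeta_*$. There are two consequences.

First, let $N(\zeta)$ be a constant vector field, polynomial in $\zeta$, with $N(\zeta_j)\cdot P_j=0$ for all $j$. Then

$$
g_\zeta^*N=N-\sum_{\zeta_j=\zeta_*}\frac{N(\zeta)\cdot P_j}{\zeta-\zeta_*}\,v_je^{P_j\cdot y}
$$

is regular at $\zeta_*$. So the pull-back $X_\zeta^*N=(\partial X_\zeta)^{-1}N$ has no finite poles. Since $X_\zeta\to x$ at infinity,

$$
X_\zeta^*N(\zeta)\ \text{is a polynomial in }\zeta\text{ with the same leading term as }N(\zeta). \tag{3.12}
$$

Second, $\log\det\partial X_\zeta$ vanishes at infinity and has the poles of $\log\det\partial g_\zeta$. Therefore

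$$
\log\det\partial X_\zeta=\sum_j\frac{P_j\cdot v_j}{\zeta-\zeta_j}\,e^{P_j\cdot X_{\zeta_j}}. \tag{3.13}
$$

It follows that $\det(\partial X_\zeta)\,e^{P\cdot X_\zeta}$ is again given by (3.11), with $P\cdot v_m$ replaced by $(P+P_m)\cdot v_m$ in (3.10). We call the resulting determinant $\Delta^+(P,\zeta;S)$.

The arguments of this subsection apply unchanged if the $v_j$ are four-vectors.

### 3.4 The modes of the triad

We now set

$$
V(\zeta)=X_\zeta^*\,\partial_{\ell(\zeta)}. \tag{3.14}
$$

By (3.12) this is a quadratic polynomial with leading coefficient $\partial_+$. It therefore defines three vector fields $V_i$ in the gauge (3.4).

Suppose for a moment that every mode has $\omega_j=\hat\omega_j$. Then (3.12) also applies to $L_1$ and $L_2$. Expanding at large $\zeta$, with $X_\zeta=x+\mathcal U/\zeta+\dots$, we find

$$
X_\zeta^*L_1=L_1-\partial_K\mathcal U,\qquad X_\zeta^*L_2=L_2+\partial_+\mathcal U. \tag{3.15}
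$$

From (3.3), and from $\hat\omega_l+P_{lz}=-\bar\zeta_lP_{l+}$, we obtain

$$
\boxed{\;V(\zeta)=\partial_{\ell(\zeta)}-\sum_{S\neq\emptyset}\Big(\sum_{l\in S}P_{l+}(\zeta-\bar\zeta_l)\Big)\Big(\sum_{j\in S}\tau_j(S)\,v_j\Big)e^{P_S\cdot x}.\;} \tag{3.16}
$$

Moreover, $X_\zeta^*L_1=V_-+\zeta\partial_K$ commutes with $V(\zeta)$, because pull-backs preserve brackets. By (3.6) this says that $R_i^0=0$.

The $v_j$ are spatial, so the frequencies enter $X_\zeta-x$ only through factors $e^{\omega_jt}$. Hence (3.16) holds for arbitrary $\omega_j$. In general we have

$$
R_i^0=DV_i, \tag{3.17}
$$

where $D$ is the derivation that multiplies $v_j$ by $\omega_j-\hat\omega_j$.

At linear order the two modes of a given $I$ contribute multiples of $\zeta-\bar\zeta_j$ and $\zeta-\zeta_j$. These span the linear polynomials. Thus the passage from $(V_-,V_z)$ to the $v_j$ is an invertible change of variables.

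### 3.5 The modes of the connection

We attach to each mode $a$ a covector $\theta_a$, again including the factor $\varepsilon_I$. We regard $\Theta_a=\theta_ae^{P_a\cdot x}$ as a covector density, and set

$$
\Pi^i=\sum_a\ell^i(\zeta_a)\,X_{\zeta_a}^*\Theta_a+e_+^i\,\partial_+^{-1}(\nu\,d\pi),\qquad\nu=1+\sigma. \tag{3.18}
$$

This solves (3.7). Indeed, each term of the sum contributes

$$
\mathcal L_{V(\zeta_a)}X_{\zeta_a}^*\Theta_a=X_{\zeta_a}^*\big(\partial_{\ell(\zeta_a)}\Theta_a\big)=0,
$$

while the last term contributes $\nu\,d\pi$ because $V_+=\partial_+$.

It is also the general solution. The vectors $\ell(\zeta),\ell(\bar\zeta),e_+$ form a basis, and (3.7) fixes the component along $e_+$ degree by degree.

The pull-back in (3.18) equals $\det(\partial X)\,e^{P_a\cdot X}\,d(\theta_a\cdot X)$. By section 3.3, this is

$$
\boxed{\;X_{\zeta_a}^*\Theta_a=\sum_S\Delta^+(P_a,\zeta_a;S)\,e^{(P_a+P_S)\cdot x}\bigg(\theta_a+\sum_{S'\neq\emptyset}\mathbf P_{S'}\,e^{P_{S'}\cdot x}\sum_{j\in S'}\frac{\tau_j(S')\;\theta_a\cdot v_j}{\zeta_a-\zeta_j}\bigg).\;} \tag{3.19}
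$$

### 3.6 The kinetic term

We now show that the first term of (3.8) is quadratic in the new variables. Since $DV_+=0$, the last term of (3.18) does not contribute, and

$$
[\Pi^i\cdot R^0_i]=\sum_a\big[X_{\zeta_a}^*\Theta_a\cdot DV(\zeta_a)\big].
$$

Fix a mode $a$ belonging to the subset $I$. In the other factors we may set $\varepsilon_i=0$ for $i\in I$. At most one remaining mode has root $\zeta_a$, namely the mode $j$ that belongs to $I^c$.

For generic $\zeta$, differentiating (3.14) gives

$$
DV(\zeta)=-X_\zeta^*(\partial_{\ell(\zeta)}Z_\zeta),\qquad Z_\zeta=(DX_\zeta)\circ X_\zeta^{-1}.
$$

The pull-back of a density differs from that density by a total derivative. Dropping $X_\zeta^*$ and integrating by parts, we get

$$
\big[X_\zeta^*\Theta_a\cdot DV(\zeta)\big]=\big(\ell(\zeta)\cdot\mathbf P_a\big)\,\big[\Theta_a\cdot Z_\zeta\big]. \tag{3.20}
$$

Now let $\zeta\to\zeta_a$. The left side is regular, because the only singular term of $X_\zeta^*\Theta_a$ already has degree $n$ and is annihilated by $DV$.

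On the right, the prefactor vanishes as $2\hat\omega_a(\zeta-\zeta_a)$. Only a pole of $Z_\zeta$ can survive, and a pole must involve the mode $j$. This mode uses up all of $I^c$, so it appears alone:

$$
Z_\zeta=\frac{(\omega_j-\hat\omega_j)\,v_j}{\zeta-\zeta_a}\,e^{P_j\cdot x}+\text{regular}.
$$

When $a$ is external there is no such mode, and the limit is zero. Using $P_j=-P_a$, and stripping off the $\varepsilon$'s, we arrive at

$$
[L]=\sum_{2\leq|I|\leq n-2}\Big(\sum_\zeta2\hat\omega\,(\omega-\hat\omega)\;\theta_{I,\zeta}\cdot v_{I^c,\zeta}+P_K\,\pi_I\,\sigma_{I^c}\Big)+[L_{\rm int}]. \tag{3.21}
$$

Here $\omega,\hat\omega,P_K$ refer to $P_I$. All the interactions of the self-dual sector have disappeared.

We can now justify the gauge-fixing. The coefficients in (3.21) are non-zero. The quadratic part of $L_{\rm int}$ involves only $\theta$ and $\pi$, so it cannot spoil the invertibility of the quadratic form. The gauge-fixed quadratic form is therefore non-degenerate.

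A linearised gauge transformation with non-zero momentum is a non-zero null vector of the original quadratic form. Hence none is tangent to the slice (3.4). The slice has codimension seven, so it is transverse to the gauge orbits. A stationary point on it is thus a stationary point of the full action.

## 4 Feynman rules

### 4.1 Helicity states

For an external graviton let $\zeta$ be the root with $\hat\omega=\omega$, and put

$$
\epsilon^-=\frac{P_+\,\ell(\bar\zeta)}{\zeta-\bar\zeta},\qquad\epsilon^+=\frac{\ell(\zeta)}{2\omega},\qquad\epsilon^+\cdot\epsilon^-=2. \tag{4.1}
$$

For transverse traceless waves, with $\nu=1$ and $V_t=\partial_t$, the linearised equations are $R_i=-A^i$ and $\partial_tA^i={\rm curl}\,A^i$. By (3.2) they are solved by $\delta V_i=-\frac12\epsilon^\pm_i\epsilon^\pm e^{P\cdot x}$, together with

- $A=0$ for negative helicity;
- $A^i=\omega\,\epsilon^+_i\epsilon^+e^{P\cdot x}$ for positive helicity, so that $\psi^{ij}=\frac14\ell^i\ell^je^{P\cdot x}$.

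The metric perturbation is $\epsilon\otimes\epsilon$, which is twice a unit polarisation tensor. Canonically normalised amplitudes are therefore $(\kappa/2)^{n-2}\mathcal M_n$ up to a phase, where $\kappa^2=32\pi G=2/M_p^2$.

These waves satisfy the first and last conditions of (3.4), with $\pi=0$. To impose the second, note that $\delta V(\zeta)$ has the form $2(\zeta-\zeta')^2w$, with $\zeta'$ a root and $w$ transverse. Let $\zeta''$ be the other root.

The volume-preserving diffeomorphism generated by $2w/P_+$ subtracts $2(\zeta-\zeta')(\zeta-\zeta'')w$. By (3.16), what remains is a mode with root $\zeta''$ and $v=2(\zeta'-\zeta'')w/P_+$. The external states are thus

$$
\begin{aligned}
\text{negative helicity:}&\quad v=\epsilon^-\ \text{at the root }\zeta;\\
\text{positive helicity:}&\quad\theta=\tfrac12\epsilon^+\ \text{at the root }\zeta,\quad\text{plus}\quad v=-\epsilon^+/P_+^2\ \text{at the root }\bar\zeta.
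\end{aligned} \tag{4.2}
$$

### 4.2 The general amplitude

The stationary value of (3.21) is the usual sum over trees, built from the following elements.

**Vertices.** A vertex has legs of the four types $\theta,\pi,v,\sigma$. Substitute (3.16), (3.18) and (3.19) into (3.5), with $A^i=\Pi^i/\nu$ and $\psi$ the symmetric tracefree part of $Y$ in (2.3). The vertex factor $\mathcal V$ is the term linear in each leg, with the exponentials removed. It is a finite sum of products of the determinants (3.10).

**Internal lines.** A line joins a $\theta$-leg to a $v$-leg, or a $\pi$-leg to a $\sigma$-leg. In the first case the two ends carry the same root, which is summed over, and their vector indices are contracted.

**External lines.** These are given by (4.2), summed over the two attachments of each positive helicity graviton. Two-valent vertices are allowed on internal lines only.

Every tree amplitude of the theory (1.1), (2.1) with $n\geq4$ is then

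$$
\boxed{\;\mathcal M_n=\sum_{\rm trees}\ \sum_{\rm roots}\ \prod_{\rm vertices}\mathcal V\ \prod_{\theta v\ {\rm lines}}\frac{1}{2\hat\omega(\hat\omega-\omega)}\ \prod_{\pi\sigma\ {\rm lines}}\Big(-\frac1{P_K}\Big).\;} \tag{4.3}
$$

In each line factor, $P$ is the momentum entering the vertex through the $\theta$-leg or $\pi$-leg.

The sum over the two roots of a line is a symmetric function of them, so the square roots cancel. The dependence on the frame also cancels, since $\mathcal M_n$ was defined covariantly. Appendix B illustrates the evaluation of a vertex.

### 4.3 Counting the vertices

The connection (3.18) is linear in $\theta$ and $\pi$. Let $q$ be the number of legs of these two types at a vertex. The first term of (3.5) has $q=2$, and a vertex that comes from $U_k$ has $q\geq k$.

Each internal line supplies exactly one such leg. Each positive helicity graviton supplies at most one, and the negative helicity gravitons supply none. A tree has one more vertex than it has internal lines. Therefore

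$$
\sum_{\rm vertices}(q-1)\leq p-1. \tag{4.4}
$$

**There are at most $p-1$ vertices, whatever the number of negative helicity gravitons.** Those gravitons enter only through the determinants.

The same inequality shows that a product $U_{k_1}\cdots U_{k_r}$ can contribute only if $\sum(k_i-1)\leq p-1$. In particular, amplitudes with $p\leq1$ vanish and those with $p=2$ agree with GR, as found in [1].

For $U=0$ every vertex has $q=2$. In that case (4.3) is an expansion of MHV type for GR itself, valid at every multiplicity.

## 5 Graviton scattering

We now turn to three families in which the sums collapse, and then to the comparison with [1]. We use the spinors $\lambda=(1,\zeta)$ and $\tilde\lambda=(P_+,P_K)$, for which

$$
\langle ij\rangle=\zeta_i-\zeta_j,\qquad[ij]=P_{i+}P_{jK}-P_{iK}P_{j+},\qquad s_{ij}:=2P_i\cdot P_j=\langle ij\rangle[ij].
$$

We extend $\ell$ to a homogeneous quadratic function of $\lambda$, and write $\psi(\lambda)=\frac14\ell\otimes\ell$. Let $\hat U_k(\lambda_1,\dots,\lambda_k)$ be the coefficient of $t_1\cdots t_k$ in $U_k(\sum t_a\psi(\lambda_a))$. By (3.1),

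$$
\hat U_3=\tfrac34c_3\langle12\rangle^2\langle23\rangle^2\langle31\rangle^2,\qquad
\hat U_4=\tfrac12c_4\big(\langle12\rangle^4\langle34\rangle^4+\langle13\rangle^4\langle24\rangle^4+\langle14\rangle^4\langle23\rangle^4\big). \tag{5.1}
$$

Because $\mathcal M_n$ is a stationary value, its part linear in $U$ is

$$
\mathcal M_n^{(1)}=-[\,{\rm vol}\;U(\psi)\,],\qquad{\rm vol}=\tfrac16B^i\wedge B^i, \tag{5.2}
$$

evaluated on the solution of GR. This can be computed in any gauge.

### 5.1 The highest coupling with $p$ positive helicity gravitons

By (4.4), the highest coupling that enters is $U_p$. It enters linearly and without any other coupling. In (5.2) each of the $p$ factors of $\psi$ must then contain exactly one positive helicity graviton. We need only the half-flat background made of the negative helicity gravitons, and linear waves on it.

To construct the background we use (3.9) with the external negative helicity modes alone, and with the four-vectors

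$$
v_j=P_{jK}\partial_+-P_{j+}\partial_K=\epsilon_j^--\frac{P_{j+}}{\omega_j}P_j.
$$

They satisfy $P_l\cdot v_j=[lj]$. By (3.13), $X_\zeta$ preserves $d^4x$.

The fields (3.15) are thus commuting, divergence-free and linear in $\zeta$. Their coefficients form a half-flat frame with $A=0$ [18]. Two of these coefficients are $\partial_K$ and $\partial_+$, and the other two are deformed only along these directions. Hence ${\rm vol}=d^4x$.

On this background the linear equation for $\psi$ is $d(\psi^{ij}B^j)=0$. The closed form $\ell^jB^j$ is a constant multiple of $X_\zeta^*L_1\lrcorner\,X_\zeta^*L_2\lrcorner\,d^4x$. At $\zeta=\zeta_a$, both vector fields annihilate $e^{P_a\cdot X_{\zeta_a}}$. So

$$
\psi=\psi(\lambda_a)\,e^{P_a\cdot X_{\zeta_a}}
$$

is a solution, as in [10, 20]. It is the only one with the given external wave, since the flat operator has no kernel at non-null momentum.

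The product of the $p$ exponentials generates forests rooted at the positive helicity gravitons. The matrix-tree theorem then gives

$$
\boxed{\;\mathcal M_n(1^+,\dots,p^+,(p+1)^-,\dots,n^-)\big|_{U_p}=-\hat U_p(\lambda_1,\dots,\lambda_p)\,\det_{j,l>p}H_{jl},\;} \tag{5.3}
$$

where

$$
H_{jl}=-\frac{[jl]}{\langle jl\rangle}\quad(j\neq l),\qquad H_{jj}=\sum_{\substack{l=1\\l\neq j}}^n\frac{[jl]}{\langle jl\rangle}\frac{\langle l\iota\rangle^2}{\langle j\iota\rangle^2}.
$$

This is Hodges' matrix up to a sign. The reference spinor $\iota$ restores covariance, and in our frame $\langle j\iota\rangle=1$.

For $p=3$, (5.3) is the whole correction to GR, and it is the tower considered in [15].

### 5.2 The all-plus amplitudes at first order

In the background just constructed the weights $w_{lm}=[lm]/\langle lm\rangle$ are symmetric. So $\tau_j(S)=\tau(S)$ is independent of $j$, and it is a sum over the spanning trees of $S$.

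By (3.15) the inverse metric differs from the flat one by

$$
-\sum_S\tau(S)\,v_S\otimes v_S\,e^{P_S\cdot x},\qquad v_S=\sum_{j\in S}v_j.
$$

This is Plebański's second heavenly form, with potential $\sum_S\tau(S)e^{P_S\cdot x}$. In this form the Weyl spinor is the fourth derivative of the potential along $\partial_+$ and $\partial_K$ [23].

The GR solution made of positive helicity gravitons is the mirror image of this one. Choose a reference spinor $\eta$, and scale the spinors so that $[\eta a]=1$. Let $\lambda_S=\sum_{a\in S}\lambda_a$. Then ${\rm vol}=d^4x$ and

$$
\psi=\sum_S\tilde\tau(S)\,\psi(\lambda_S)\,e^{P_S\cdot x},\qquad
\tilde\tau(S)=\sum_{\text{trees on }S}\ \prod_{\text{edges }ab}\frac{\langle ab\rangle}{[ab]}.
$$

The $\tilde\tau$ are the half-soft functions of [24, 12]. Substituting into (5.2), we get

$$
\boxed{\;\mathcal M_n^{(1)}(1^+,\dots,n^+)=-\sum_{k=3}^n\ \sum_{\{S_1,\dots,S_k\}}\hat U_k(\lambda_{S_1},\dots,\lambda_{S_k})\prod_{r=1}^k\tilde\tau(S_r).\;} \tag{5.4}
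$$

The inner sum runs over the unordered partitions of the gravitons into $k$ non-empty sets.

### 5.3 The all-plus amplitudes at second order

We now use (4.3) to compute the terms $U_kU_{k'}$ with $k+k'=n+1$. These are the second-order terms with the most derivatives.

They saturate (4.4). So there are exactly two vertices and one line, all gravitons are attached as $\theta$-legs, and only the part of $\psi$ linear in $A$ is needed. A $\pi\sigma$ line does not contribute. At its $\pi$ end we have $\nu=1$, so the last term of (3.18) is closed and gives $\psi=0$.

Let $I$ be the set of gravitons at the $v$ end of the line, and let $P=P_{I^c}$. Define the symmetric tracefree matrix $J_{I^c}$ as follows: ${\rm Tr}(J_{I^c}\psi')$ is the term of $U(\psi'+\sum_{a\in I^c}\psi(\lambda_a))$ linear in each summand.

The internal $\theta$-leg has momentum $-P$, so it gives $Y^{ij}=-\ell^i(\mathbf P\times\theta)^j$. The vertex at that end is therefore

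$$
\theta\cdot\big((J_{I^c}\ell)\times\mathbf P\big).
$$

Thus the $v$-leg at the other end is transverse, and $X_\zeta$ preserves the volume. The curl then commutes with the pull-back in (3.18). By (3.14), each graviton $a\in I$ gives $\psi(\lambda_a)e^{P_a\cdot X_{\zeta_a}}$.

From (3.16), the mode changes the triad by $\delta V_i=r_iv$, with $\mathbf r=\frac12P_+(e_z+\bar\zeta e_+)$. Hence $\delta\det V=\mathbf r\cdot v$. Collecting the terms linear in $v$, we find

$$
\boxed{\;\mathcal M_n^{(2)}=-\sum_{3\leq|I|\leq n-2}\hat U_{|I|}(\lambda_I)\sum_\zeta\frac{\big(J_{I^c}\,\ell(\zeta)\big)\times\mathbf P}{2\hat\omega(\hat\omega-\omega)}\cdot\Big(\frac{P_+}2(e_z+\bar\zeta e_+)+\sum_{a\in I}\frac{\mathbf P_a}{\zeta_a-\zeta}\Big).\;} \tag{5.5}
$$

Here $\hat U_{|I|}(\lambda_I)$ is evaluated on the individual spinors $\lambda_a=(1,\zeta_a)$, $a\in I$, and $\zeta$ runs over the two roots of $P$.

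For $n=5$, (4.4) allows no other non-linear term. So (5.4) and (5.5), written with the same scaling of the spinors, add up to the complete $+++++$ amplitude of the general theory.

### 5.4 The $-+++$ and $++++$ amplitudes

The one-parameter family considered in [1] has $U=\gamma\,{\rm Tr}\,\psi^2$ with $\gamma=3\beta/2M_p^2$. By Appendix A it is equivalent to (2.1) with

$$
c_3=\gamma^2,\qquad c_4=\tfrac23\gamma^3. \tag{5.6}
$$

The Mandelstam variables $s,t,u$ of [1] are minus our $s_{12},s_{13},s_{14}$. At four points the normalisation factor is $(\kappa/2)^2=1/2M_p^2$.

For one negative helicity graviton, momentum conservation reduces the determinant in (5.3) to

$$
H_{44}=\frac{[43]\langle31\rangle\langle32\rangle}{\langle43\rangle\langle41\rangle\langle42\rangle}.
$$

This is a phase for physical momenta. Up to a phase, the amplitude is then

$$
\frac1{2M_p^2}\cdot\frac34\gamma^2\,stu=\frac{27\beta^2}{32M_p^6}\,stu. \tag{5.7}
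$$

For the all-plus amplitude, the scaling of section 5.2 gives $\sum_a\lambda_a=0$. The partition $\{ab\},\{c\},\{d\}$ contributes

$$
-\frac34c_3\,\frac{\langle ab\rangle}{[ab]}\langle cd\rangle^6=-\frac34c_3\,\rho^2s_{ab}\langle cd\rangle^4,\qquad\rho=\frac{\langle34\rangle}{[12]}.
$$

Put $(\alpha_1,\alpha_2,\alpha_3)=(\langle23\rangle,\langle31\rangle,\langle12\rangle)$. Then $\langle14\rangle=\alpha_2-\alpha_3$ and $\rho s_{14}=\alpha_1(\alpha_2-\alpha_3)$, and cyclically. The six terms are summed by the polynomial identity

$$
\sum_{\rm cyc}\alpha_1(\alpha_2-\alpha_3)\big(\alpha_1^4+(\alpha_2-\alpha_3)^4\big)=-10\prod_{\rm cyc}\alpha_1(\alpha_2-\alpha_3).
$$

Adding the contact term from (5.1), we obtain

$$
\frac{\mathcal M^{++++}}{2M_p^2}=-\rho^4\Big(\frac{135\beta^2}{16M_p^6}\,stu+\frac{27\beta^3}{48M_p^8}\,(s^4+t^4+u^4)\Big). \tag{5.8}
$$

For physical momenta $\rho$ is a phase. Equations (5.7) and (5.8) are the parity-violating amplitudes of [1], including the relative sign in (5.8).

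## 6 Conclusions

We have given the tree-level S-matrix of the deformations of GR as a single sum over trees. It covers all multiplicities and all orders in the couplings, and it needs no lower-point amplitudes as input. In particular it determines the all-plus amplitudes, which BCFW recursion does not reach.

Two facts made this possible. In the gauge (3.4), everything except Nahm's system and one free scalar pair is at least quadratic in the connection. Nahm's system, in turn, is free in the variables (3.9), even off shell.

The first-order results also apply to real gravity. If $U({\rm Weyl}_+)$ and its conjugate are added to the Einstein–Hilbert action, the first-order correction is the sum of (5.2) and its mirror image.

The rules are less economical than those of gauge theory. Their vertices are not on-shell MHV amplitudes, their internal lines carry unphysical polarisations, and Lorentz invariance appears only in the sum. It would be interesting to eliminate the extra polarisations.

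Finally, we have set the cosmological constant to zero in the action. We have not analysed the limit from de Sitter space used in [1], beyond showing that its four-point results agree with ours. The extension of (4.3) to de Sitter space, and to loops, remains open.

## A Removal of the quadratic coupling

Redefinitions of the following kind are discussed in [25]. Let $\Psi=\psi+\frac13U\,\mathbb 1$ and $C=(1+\gamma\Psi)^{1/2}$, and put

$$
\Psi'=\Psi\,C^{-2},\qquad B'=CB+\gamma\,C(1+C)^{-1}F.
$$

Using $\gamma\Psi=C^2-1$, one finds

$$
B'^i\wedge F^i-\tfrac12\Psi'^{ij}B'^i\wedge B'^j=B^i\wedge F^i-\tfrac12\Psi^{ij}B^i\wedge B^j+\tfrac\gamma2F^i\wedge F^i.
$$

The last term is a total derivative. The redefinition is local and invertible, and it leaves the linearised $A$ and $\psi$ unchanged. Hence it preserves the amplitudes.

The new function is $U'={\rm Tr}\,\Psi'=U-\gamma\,{\rm Tr}\,\psi^2+O(\psi^3)$. A suitable choice of $\gamma$ therefore removes the quadratic term.

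For $U=\gamma\,{\rm Tr}\,\psi^2$ we use ${\rm Tr}\,\psi^4=\frac12({\rm Tr}\,\psi^2)^2$. Through fourth order this gives

$$
{\rm Tr}\,\Psi'=\gamma^2\,{\rm Tr}\,\psi^3+\tfrac16\gamma^3({\rm Tr}\,\psi^2)^2,\qquad
{\rm Tr}\,\psi^3={\rm Tr}\,\psi'^3+\tfrac12\gamma\,({\rm Tr}\,\psi'^2)^2,
$$

where $\psi'$ is the tracefree part of $\Psi'$. Combining the two we get (5.6).

## B The $++-$ vertex

As an illustration, we evaluate the GR vertex with two positive helicity $\theta$-legs $1,2$ and a negative helicity leg $3$, all on shell.

The three $\tilde\lambda$ are proportional, so the three momenta share the root $\bar\zeta$. The roots $\zeta_1,\zeta_2,\zeta_3$ are distinct, and no denominator vanishes. Put $d_a=\zeta_a-\bar\zeta$ and $\ell_a=\ell(\zeta_a)$. By (4.2),

$$
\theta_a=\frac{\ell_a}{2P_{a+}d_a},\qquad v=\frac{P_{3+}}{d_3}\,\ell(\bar\zeta).
$$

The undressed matrices $M_a=\ell_a\otimes\theta_a$ are symmetric and tracefree. From (3.16) and (3.19), their terms linear in $v$ are

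$$
\delta M_a=(\theta_a\cdot v)\,\ell_a\otimes\mathbf n_a,\qquad
\mathbf n_a=\tfrac12P_{3+}(e_z+\bar\zeta e_+)+\frac{\mathbf P_3}{\langle a3\rangle},\qquad
\ell_b\cdot\mathbf n_a=P_{3+}d_b\,\frac{\langle ba\rangle}{\langle a3\rangle}.
$$

In particular ${\rm Tr}\,\delta M_a=0$, and only the term ${\rm Tr}(M^2)$ of (3.5) contributes:

$$
\mathcal V=-{\rm Tr}(M_2\,\delta M_1+M_1\,\delta M_2)
=\frac{P_{3+}^2\langle12\rangle^3}{P_{1+}P_{2+}d_3}\Big(\frac{d_1}{\langle13\rangle}-\frac{d_2}{\langle23\rangle}\Big)
=\frac{\langle12\rangle^6}{\langle13\rangle^2\langle23\rangle^2}.
$$

In the last step we used $P_{1+}:P_{2+}:P_{3+}=\langle23\rangle:\langle31\rangle:\langle12\rangle$. This is the three-graviton amplitude of GR, with the expected normalisation.

## References

[1] G. Delfino, *Graviton scattering amplitudes and Pure Connection Formulation of GR*, arXiv:1306.4035; G. Delfino, K. Krasnov and C. Scarinci, arXiv:1210.6215.

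[2] A. Hodges, arXiv:1204.1930.

[3] F. Cachazo and D. Skinner, arXiv:1207.0741.

[4] F. Cachazo, P. Svrček and E. Witten, hep-th/0403047.

[5] A. Gorsky and A. Rosly, hep-th/0510111; P. Mansfield, hep-th/0511264.

[6] L. Dixon, E. W. N. Glover and V. V. Khoze, hep-th/0411092.

[7] N. E. J. Bjerrum-Bohr, D. Dunbar, H. Ita, W. Perkins and K. Risager, hep-th/0509016.

[8] M. Bianchi, H. Elvang and D. Freedman, arXiv:0805.0757.

[9] S. Ananth and S. Theisen, arXiv:0706.1778.

[10] M. Abou-Zeid and C. Hull, hep-th/0511189; L. Mason and D. Skinner, arXiv:0808.3907; A. Sharma, arXiv:2104.07031.

[11] I. Bengtsson, Phys. Lett. B 254 (1991) 55; K. Krasnov, arXiv:0711.0090.

[12] G. Delfino, K. Krasnov and C. Scarinci, arXiv:1410.5647.

[13] K. Krasnov, arXiv:1410.8006.

[14] M. Cofano, C.-H. Fu and K. Krasnov, arXiv:1501.00848.

[15] J. Broedel and L. Dixon, arXiv:1208.0876; S. Ananth et al., arXiv:2306.05074.

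[16] S. He and Y. Zhang, arXiv:1608.08448.

[17] D. Dunbar, J. Godwin, G. Jehu and W. Perkins, arXiv:1702.08273.

[18] A. Ashtekar, T. Jacobson and L. Smolin, Commun. Math. Phys. 115 (1988) 631; L. Mason and E. T. Newman, Commun. Math. Phys. 121 (1989) 659.

[19] A. Rosly and K. Selivanov, hep-th/9710196; see also hep-th/9710197.

[20] T. Adamo, L. Mason and A. Sharma, arXiv:2103.16984; N. Miller, arXiv:2408.11139.

[21] D. Boulware and L. Brown, Phys. Rev. 172 (1968) 1628; I. Aref'eva, L. Faddeev and A. Slavnov, Theor. Math. Phys. 21 (1974) 1165.

[22] W. T. Tutte, Proc. Cambridge Philos. Soc. 44 (1948) 463; for its use in gravity see B. Feng and S. He, arXiv:1207.3220.

[23] J. F. Plebański, J. Math. Phys. 16 (1975) 2395.

[24] Z. Bern, L. Dixon, M. Perelstein and J. Rozowsky, hep-th/9811140.

[25] K. Krasnov, arXiv:1708.07694.
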